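\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[left=2.3cm,top=2cm,right=2.3cm,bottom=2cm,nohead,foot=1cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\eps}{\varepsilon}

\title{A L\'evy--Khintchine theorem for a critical directed polymer\\ on a disordered diamond lattice}
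\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the bond-disordered directed polymer on the marginal diamond lattice near its critical temperature scaling. For disorder with exponential moments, Alberts and Clark proved central limit theorems along a nested sequence of critical points, and Clark found a one-parameter family of limit laws in the critical window. We allow arbitrary mean-one edge weights, whose law may depend on the system size. In the critical window we find all limit laws and a necessary and sufficient condition for convergence to each. The nonzero limits are indexed by Clark's parameter and a finite measure on $[1,2)$, which describes a mixture of stable noises. In the nested regimes we give the exact condition for the central limit theorem and for its extensions to mixtures of stable laws. For weights $e^{\beta\omega}$ built from a fixed variable $\omega$, the only stable index that can occur is $4/3$. It appears at the tail $\exp\{-c_*x^{2/3}\}$, with $c_*$ explicit, which is the sharp threshold for the earlier limit theorems.
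\end{abstract}

\section{Introduction}

\subsection{Preliminary discussion}

A directed polymer in a random environment is a random path whose law is tilted by i.i.d.\ weights placed along its route. On the hierarchical diamond graphs its partition function obeys an exact recursion. When the branching and segmenting numbers of the graph agree, the disorder is marginally relevant, as it is for the $(2+1)$-dimensional lattice polymer~\cite{CSZ1,CSZ2}.

In this marginal case the variance of the normalized partition function on the $n^{th}$ graph has a transition at an inverse temperature $\kappa_b/\sqrt n$~\cite{ACK}. Alberts and Clark~\cite{AC} resolved this transition into an infinite sequence of nested critical points and proved a central limit theorem up to each of them. Clark then located the critical window at which these points accumulate~\cite{Clark1}, proved convergence in law inside it~\cite{Clark2}, and showed that the limit laws pass from weak to strong disorder across the window~\cite{Clark3}. Site disorder is treated in~\cite{Clark2,CL}.

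These results play the role that the normal limit theorem plays for sums. The analogue of the general limit problem is to find every law that can arise at criticality, together with its domain of attraction. Heavy-tailed environments have been studied on rectangular lattices~\cite{DZ,BL} and for subcritical polynomial chaos~\cite{Gomez}. Here the large weights interact with a critical, marginally relevant bulk. This interaction severely restricts the jumps that can survive in the limit.

\subsection{The model and main results}

Fix an integer $b\geq 2$. The graph $D_0$ is one edge joining two roots, and $D_{n+1}$ is obtained from $D_n$ by substituting $b$ parallel chains of $b$ edges for every edge. Thus $D_n$ has $b^{2n}$ edges, and each member of the set $\Gamma_n$ of directed paths between the roots uses $b^n$ of them.

A \emph{weight} is a nonnegative random variable with mean one. Given i.i.d.\ copies $X_a$ of a weight $X$ on the edges, the normalized partition function is
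$$W_n(X)\,:=\,\frac{1}{|\Gamma_n|}\sum_{p\in\Gamma_n}\prod_{a\in p}X_a\,.$$
Writing $\cT V:=b^{-1}\sum_{i=1}^b\prod_{j=1}^bV^{(i,j)}$ for i.i.d.\ copies $V^{(i,j)}$ of $V$, we have $W_n(X)\stackrel{d}{=}\cT^nX$. The map $\cT$ acts on the variance of a weight by $M(x):=b^{-1}[(1+x)^b-1]$. Put
$$\kappa_b:=\Big(\frac{2}{b-1}\Big)^{1/2}\,,\qquad \eta_b:=\frac{b+1}{3(b-1)}\,.$$
Let $\omega$ have mean zero, variance one, and third and fourth cumulants $\tau,\tau'$. The relevant inverse temperatures have the form
\begin{equation}\label{Beta}
\beta_n=\frac{\kappa_b}{\sqrt n}-\frac{\tau\kappa_b^2}{2n}+\frac{\kappa_b}{2n^{3/2}}\Big(\eta_b\log n+\rho_n+\kappa_b^2\big(\tfrac54\tau^2-\tfrac7{12}\tau'-\tfrac12\big)\Big)\,.
\end{equation}
We will use the following known results. Parts (i) and (ii) are Lemma~2.3 and Theorem~2.7 of~\cite{Clark2}, the former going back to~\cite{Clark1}. Part (iii) is from~\cite[Section~5]{Clark3}.

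\begin{theorem}[Clark]\label{ThmClark}\leavevmode
\begin{enumerate}[(i)]
\item There is a continuous increasing bijection $R:\R\to(0,\infty)$ with $M(R(r))=R(r+1)$ and
\begin{equation}\label{RAsym}
R(-x)=\frac{\kappa_b^2}{x}+\frac{\kappa_b^2\eta_b\log x}{x^2}+O\Big(\frac{\log^2x}{x^3}\Big)\,,\qquad x\to\infty\,.
\end{equation}
\item If $\omega$ has finite exponential moments and $\rho_n\to r\in\R$, then $W_n\big(e^{\beta_n\omega}/\E e^{\beta_n\omega}\big)$ converges in law to a limit $\bW_r$ that does not depend on $\omega$.
\item $\bW_r\to0$ in probability as $r\to\infty$.
\end{enumerate}
\end{theorem}

The nested scalings $\beta^{(m)}_{n,\epsilon}$ of~\cite{AC} also have the form~\eqref{Beta}. Let $\ell^m$ be the $m$-fold composition of $\ell_x=\log(1+x)-\log\log(1+x)$. For these scalings
$$\rho_n=-(\eta_b-\epsilon)\ell^m_n-\eta_b\log\ell^m_n+O(1)\,,\qquad \rho_{n+1}-\rho_n=O(1/n)\,.$$
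Assuming exponential moments, the main theorem of~\cite{AC} says the following. For $\epsilon\leq\eta_b$ the variance of the partition function vanishes and $\sqrt{-\rho_n}\,(W_n-1)\Rightarrow\mathcal N(0,\kappa_b^2)$. For $\epsilon>\eta_b$ the variance diverges.

Now let $(X_n)$ be any sequence of nonconstant weights, and write $W_n:=W_n(X_n)$. Since $X_n$ may have infinite variance, we locate it relative to the critical window through its truncated variance. Throughout,
$$\psi(x):=e^{-x}-1+x\,,\qquad \Lambda_t:=\exp\big\{\sqrt{2t}\,\mathcal N-t\big\}\,,$$
where $\mathcal N$ is a standard normal independent of everything else.

\begin{definition}\label{DefMain}
Put $v_n:=\E[(X_n-1)^2;X_n\leq2]$, and define $r_n$ by $R(r_n-n)=v_n$. The sequence $(X_n)$ is
\begin{itemize}
\item \emph{critical} if $r_n\to r\in\R$, in which case we set $K_n:=1$;
\item \emph{nested} if $r_n\to-\infty$ and $r_n=o(n)$, in which case $K_n\geq1$ is any sequence with $K_n+r_n$ bounded.
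\end{itemize}
The \emph{jump exponent} of $X_n$ is the function
\begin{equation}\label{Psi}
\Psi_n(s):=b^{2n}\,\E\Big[\psi\Big(s\sqrt{K_n}\,b^{-n}\Lambda_{\log(1+n/K_n)}(X_n-1)\Big);\,X_n>2\Big]\,,\qquad s>0\,.
\end{equation}
For a finite measure $\mu$ on $[1,2]$ we write $\Psi^\mu(s):=\int s^\alpha\mu(d\alpha)$. We let $S_\mu$ denote the infinitely divisible variable without negative jumps that satisfies
$$\E\, e^{-sS_\mu}=\exp\big\{\tfrac12\kappa_b^2s^2+\Psi^\mu(s)\big\}\,.$$
\end{definition}

\begin{remark}
For weights $e^{\beta_n\omega}/\E e^{\beta_n\omega}$ with $\rho_n=O(\log n)$, we have $r_n=\rho_n+o(1)$; see Section~\ref{SecOmega}. The lognormal factor in~\eqref{Psi} has a simple origin. The coefficient of $X_a$ in $W_n$ is $b^{-n}$ times a product of independent partition functions, $b-1$ of them from each depth $k\leq n$. Each has bulk variance close to $\kappa_b^2/(k+K_n)$, and these variances add up to about $2\log(1+n/K_n)$.
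\end{remark}

Our main result needs no hypothesis on the tails of the weights.

\begin{theorem}\label{ThmMain}\leavevmode
\begin{enumerate}[(i)]
\item There are pairwise distinct laws $\bW_{r,\mu}$ on $(0,\infty)$, indexed by $r\in\R$ and finite measures $\mu$ on $[1,2)$, with the following property. For a critical sequence with $r_n\to r$, the variables $W_n$ converge in law if and only if one of the following holds.
\begin{itemize}
\item $\Psi_n(1)\to\infty$. In this case $W_n\to0$ in probability.
\item $\Psi_n$ converges pointwise to a finite limit. This limit necessarily has the form $\frac12\kappa_b^2cs^2+\Psi^\mu(s)$ with $c\geq0$ and $\mu$ a finite measure on $[1,2)$, and $W_n\Rightarrow\bW_{r+c,\mu}$.
\end{itemize}
Every $\bW_{r,\mu}$ occurs as a limit. Moreover $\bW_{r,0}=\bW_r$, while $\bW_{r,\mu}$ has infinite variance if $\mu((1,2))>0$.

\item For a nested sequence and a finite measure $\mu$ on $[1,2)$,
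$$\sqrt{K_n}\,(W_n-1)\ \Longrightarrow\ S_\mu\qquad\text{if and only if}\qquad\Psi_n\to\Psi^\mu\ \text{ pointwise}\,,$$
and every $\mu$ occurs. In particular, $\sqrt{K_n}(W_n-1)\Rightarrow\mathcal N(0,\kappa_b^2)$ if and only if $\Psi_n(1)\to0$. Any limit $S$ that is not one of these $S_\mu$ satisfies $\liminf_{s\to\infty}s^{-2}\log\E e^{-sS}>\kappa_b^2/2$.

\item If $r_n\to+\infty$, then $W_n\to0$ in probability.
\end{enumerate}
\end{theorem}

For triangular arrays of sums, every L\'evy measure appears in some limit. In the critical window only mixtures of stable L\'evy measures appear, however irregular the weights are.

Our second theorem returns to a single disorder variable $\omega$. Since $\E e^{\beta\omega}$ may be infinite, we normalize by a truncated mean, in the spirit of~\cite{DZ}:
\begin{equation}\label{Cap}
\overline X_n:=\min\big(e^{\beta_n\omega},\,b^{2n}\big)\,,\qquad X_n:=\overline X_n/\E\overline X_n\,.
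\end{equation}

\begin{theorem}\label{ThmOmega}
Let $\omega$ have mean zero, variance one, and a finite fourth moment. Define $X_n$ by~\eqref{Beta} and~\eqref{Cap}, where $\rho_{n+1}-\rho_n=O(1/n)$.
\begin{enumerate}[(i)]
\item Let $\rho_n\to-\infty$ and $K_n=\max(1,-\rho_n)$. Then $\sqrt{K_n}(W_n-1)$ converges in law if and only if $\Psi_n(1)$ has a finite limit $\zeta$. The limit $S$ satisfies
$$\E\, e^{-sS}=\exp\big\{\tfrac12\kappa_b^2s^2+\zeta s^{4/3}\big\}\,.$$
\item Let $\rho_n\to r$ and $K_n=1$. Then $W_n$ converges in law to a limit other than $0$ if and only if $\Psi_n(1)$ has a finite limit $\zeta$. The limit is $\bW_{r,\,\zeta\delta_{4/3}}$.
\item If $\rho_n\to+\infty$, then $W_n\to0$ in probability.
\item Put
$$c_\omega:=\liminf_{x\to\infty}\frac{-\log\PP(\omega>x)}{x^{2/3}}\,,\qquad c_*:=2\big(\kappa_b^2\log b\big)^{1/3}\,.$$
The convergence in (i) and (ii) holds with $\zeta=0$ if $c_\omega>c_*$, and it fails if $c_\omega<c_*$. Every $\zeta\in(0,\infty)$ occurs for some $\omega$ with $c_\omega=c_*$.
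\end{enumerate}
\end{theorem}

When $c_\omega\geq c_*$, with probability tending to one no edge of $D_n$ reaches the cap in~\eqref{Cap}, so the cap only fixes the normalizing constant. If $\omega$ has exponential moments, this constant differs from the mean of the partition function by a factor $1+O(b^{-n})$. Thus Theorem~\ref{ThmOmega} extends the central limit theorem of~\cite{AC} to the largest possible class of disorder variables and identifies the only possible alternative limits.

Two limitations should be noted. Our necessary conditions concern the normalization by the mean, as in~\cite{AC}, and not arbitrary normalizing constants. Also, for general nested sequences we do not classify the exceptional limits in the last sentence of Theorem~\ref{ThmMain}(ii). By Theorem~\ref{ThmOmega}(i), these do not arise from a fixed $\omega$.

The variance recursion used in earlier work is not available here. In Section~\ref{SecLaplace} we replace it by an approximately linear recursion for Laplace transforms, whose errors are controlled through the convex order. Section~\ref{SecWindow} proves parts (i) and (iii) of Theorem~\ref{ThmMain}, and Section~\ref{SecNested} proves part (ii). Theorem~\ref{ThmOmega} is derived in Section~\ref{SecOmega}.

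\section{Laplace transform analysis}\label{SecLaplace}

In this section $(X_n)$ is critical or nested. Everything in Sections~\ref{SecLaplace}--\ref{SecNested} applies equally to subsequences. We write $K=K_n$ and $\cL_V(\lambda):=\E e^{-\lambda V}$. Constants $C$ depend only on $b$ unless we say otherwise. The threshold $k_*$, which we enlarge finitely many times, depends only on $b$ and a bound for $|K_n+r_n|$.

\subsection{The linear evolution}

Let $\cB$ be the cone of finite functions $G(\lambda)=c_1\lambda+c_2\lambda^2+\int_0^\infty\psi(\lambda y)\,\Pi(dy)$, where $c_1,c_2\geq0$ and $\Pi$ is a measure. It contains every $\Psi^\mu$, since
\begin{equation}\label{Stable}
\Gamma(-\alpha)\lambda^\alpha=\int_0^\infty\psi(\lambda y)y^{-1-\alpha}dy\,,\qquad 1<\alpha<2\,.
\end{equation}
On $(0,\infty)$ we have $\psi(x)\asymp\min(x,x^2)$, the ratio $\psi(x)/x$ increases, and $\psi(x)/x^2$ decreases. Hence each $G\in\cB$ satisfies
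\begin{equation}\label{Doubling}
\min(x,x^2)G(\lambda)\leq G(\lambda x)\leq\max(x,x^2)G(\lambda)\,,\qquad|\lambda^jG^{(j)}(\lambda)|\leq CG(\lambda)\quad(j\leq3)\,.
\end{equation}
The semigroup $P_tf(\lambda):=\E f(\lambda\Lambda_t)$ preserves $\cB$ and multiplies $\lambda^\alpha$ by $e^{t\alpha(\alpha-1)}$. Its generator is $\lambda^2\partial_\lambda^2$, and $0\leq\lambda^2G''\leq2G$ because $G''$ is nonincreasing. Therefore
\begin{equation}\label{Semi}
G\leq P_tG\leq e^{2t}G\,.
\end{equation}

The next lemma is the reason that only stable mixtures appear. It is a version of Widder's representation of positive ancient solutions of the heat equation~\cite{Widder}.

\begin{lemma}\label{LemWidder}
Let $H_n\in\cB$ and $t_n\to\infty$, with $P_{t_n}H_n(1)$ bounded. Then a subsequence of $P_{t_n}H_n$ converges pointwise to $\Psi^\nu$ for a finite measure $\nu$ on $[1,2]$. Along any such subsequence, and for every $t\geq0$,
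$$P_{t_n-t}H_n(s)\ \longrightarrow\ \int e^{-t\alpha(\alpha-1)}s^\alpha\nu(d\alpha)\,.$$
\end{lemma}

\begin{proof}
A change of variables in the Gaussian integral gives
$$P_{t_n}H_n(e^x)=e^{-x^2/4t_n}\int_\R e^{\alpha x}\nu_n(d\alpha)\,,\qquad\nu_n(d\alpha):=\sqrt{t_n/\pi}\;H_n\big(e^{(2\alpha-1)t_n}\big)e^{-\alpha^2t_n}d\alpha\,.$$
By~\eqref{Doubling}, the left side is at most a constant times $\max(e^x,e^{2x})$. So a subsequence of $\nu_n$ converges weakly, with all exponential moments, to a measure $\nu$. The bound passes to $\int e^{\alpha x}\nu(d\alpha)$, and letting $x\to\pm\infty$ shows that $\nu$ is supported on $[1,2]$.

By~\eqref{Semi}, the same argument applies to $P_{t_n-t}H_n$. Each of its limit points $\Psi^{\nu'}$ satisfies $P_t\Psi^{\nu'}=\Psi^\nu$ by dominated convergence, and this determines $\nu'$.
\end{proof}

For fixed $n$ and depths $0\leq k\leq n$, set $T_k:=\log(1+k/K)$ and $Y_k:=b^{4k/5}$. Starting from $G_n(\lambda):=\E[\psi(\lambda(X_n-1));X_n>2]$, define
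\begin{equation}\label{Rec}
G_{k-1}(\lambda):=b^2\big(P_{T_k-T_{k-1}}G_k\big)(\lambda/b)\,.
\end{equation}
Then $\Psi_n(s)=b^{2k}(P_{T_k}G_k)(s\sqrt Kb^{-k})$ for every $k$. Since $T_n\to\infty$, Lemma~\ref{LemWidder} applies to $\Psi_n/\max(1,\Psi_n(1))$.

Under the probability measure tilted by $\Lambda_t^2$, the median of $\Lambda_t$ is $e^{3t}$. For $G\in\cB$ the function $u(\lambda)=G(\lambda)/\lambda^2$ is nonincreasing, so $P_tG(\lambda)\geq\frac12e^{2t}\lambda^2u(\lambda e^{3t})$. This gives
\begin{equation}\label{Apriori}
Y_k^2\,G_k(1/Y_k)\leq\frac{2K}{(k+K)^2}\,\frac{\Psi_n(s)}{s^2}\qquad\text{whenever}\qquad s\sqrt K(1+k)^3\leq b^{k/5}\,.
\end{equation}

\begin{remark}\label{RmkExist}
Given critical or nested parameters $(r_n)$ and a finite measure $\nu$ on $[1,2]$, there are weights (for large $n$) with these parameters and $\Psi_n\to\Psi^\nu$. By a diagonal argument we may assume that $\nu$ has finite support in $(1,2)$. Give $X_n-1$ the density
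$$\int\frac{b^{(\alpha-2)n}K^{-\alpha/2}e^{-T_n\alpha(\alpha-1)}}{\Gamma(-\alpha)}\,y^{-1-\alpha}\,\nu(d\alpha)\qquad\text{on }\{y>1\}\,,$$
whose mass and mean are exponentially small. Place the remaining mass on $\{-1,0,1\}$ so that $\E X_n=1$ and $v_n=R(r_n-n)$. By~\eqref{Stable}, $\Psi_n(s)-\Psi^\nu(s)$ is exponentially small.
\end{remark}

\subsection{Comparison with bounded weights}

Write $V'\preceq V$ for the convex order, meaning that $\E\phi(V')\leq\E\phi(V)$ for all convex $\phi$. The map $\cT$ preserves this order because it is affine in each variable.

Each $X_n$ has a \emph{core}: a weight $X_n^0\preceq X_n$ with values in $[0,2]$ and variance $v_n$. If $X_n\leq2$, take $X_n$ itself. Otherwise, enlarge $\{X_n>2\}$ by an independent event of suitable probability, to obtain an event on which the conditional mean of $X_n$ is $2$. Replacing $X_n$ by $2$ on this event gives a weight $\preceq X_n$ with variance at least $v_n$. Contracting it towards $1$ gives the core.

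The \emph{$p$-thinning} of $X_n$ is the weight with law $p\operatorname{Law}(X_n)+(1-p)\operatorname{Law}(X_n^0)$. It is $\preceq X_n$, has the same $r_n$, and has jump exponent $p\Psi_n$.

For $k\leq n$ define
\begin{gather*}
V_k:=W_{n-k}(X_n)\,,\qquad V_k^0:=W_{n-k}(X_n^0)\,,\qquad g_k:=\cL_{V_k}-\cL_{V_k^0}\geq0\,,\\
t_k:=\frac{T_k-T_{k-1}}{b-1}\,,\qquad\eps_k^0:=k^{-3/2}+\frac{b^{(k-n)/4}}{n}\,.
\end{gather*}
Our goal is to show that $g_k$ is close to $G_k$.

\begin{lemma}\label{LemCore}
There is a constant $C_1=C_1(b)$ such that, for $k_*\leq k\leq n$,
$$\Var V_k^0\leq3/k\qquad\text{and}\qquad|\Var V_k^0-2t_k|+\E|V_k^0-1|^3\leq C_1\eps_k^0\,.$$
\end{lemma}

\begin{proof}
The variance is $\varrho_k:=R(r_n-k)$, so the claims about it follow from~\eqref{RAsym}. Let $q_k:=\E(V_k^0-1)^4$ and $m_j:=\E(V_k^0)^j$. Then $m_j=1+O(\varrho_k+q_k)$ for $j\leq4$. While $\varrho_k+q_k\leq1$, a product of $b$ independent copies of $V^0_k$ has centered fourth moment
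$$m_4^b-4m_3^b+6m_2^b-3=bq_k+O\big((\varrho_k+q_k)^2\big)\,.$$
Hence $q_{k-1}\leq b^{-2}q_k+C(\varrho_k+q_k)^2$. Since $q_n\leq\varrho_n$, induction gives first $q_k\leq3/k$ and then $q_k\leq3b^{2(k-n)}/n+Ck^{-2}$. To finish, use $\E|V_k^0-1|^3\leq\sqrt{\varrho_kq_k}$ and $n/k\leq1+n-k$.
\end{proof}

The next lemma is the main estimate. It says that multiplication by a possibly heavy-tailed weight acts like $P_t$ on bounded functions that are close to $\cB$.

\begin{lemma}\label{LemFactor}
Let $Y\geq4$, $Y^{-1/2}\leq\eps\leq1$, $0\leq t\leq C_0\eps^{2/3}$ and $G\in\cB$. Put
$$\cE(\lambda):=\eps\big(\lambda^3+Y^{-5/2}\sqrt\lambda\big)\,,\qquad F:=G+\cE\,.$$
Let $V^0\preceq V$ be weights, let $g:=\cL_V-\cL_{V^0}$, and suppose that
$$Y^2G(1/Y)\leq C_0\eps\,,\qquad g\leq C_0F\,,\qquad|\Var V^0-2t|+\E|V^0-1|^3\leq C_0\eps\,.$$
Then the following hold with $C$ depending only on $C_0$.
\begin{enumerate}[(i)]
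\item $\PP(V<1/4)\leq C\eps$.
\item If $c,\delta\in[0,\sigma]$ and $f$ is a measurable function with $|f|\leq C_0\sigma\eps$ and $|f-cG|\leq\delta G+\sigma\cE$, then
$$\big|\E f(\lambda V)-cP_tG(\lambda)\big|\leq(\delta+C\sigma\eps)P_tG(\lambda)+\sigma(1+C\eps^{2/3})\cE(\lambda)\,.$$
\end{enumerate}
\end{lemma}

\begin{proof}
Let $U(x):=\E(x-V)_+-\E(x-V^0)_+$, which is nonnegative by the convex order. Suppose $\phi$ is continuous on $[0,\infty)$, smooth on $(0,\infty)$ and convergent at infinity, with $\int x|\phi''|\,dx<\infty$. Then $\phi(w)=\phi(\infty)+\int(x-w)_+\phi''(x)dx$, so
\begin{equation}\label{Pot}
\E\phi(V)-\E\phi(V^0)=\int_0^\infty\phi''(x)U(x)\,dx\,.
\end{equation}
In particular $g(\lambda)=\lambda^2\int e^{-\lambda x}U(x)dx$, and hence $\int_0^xU\leq ex^2g(1/x)$. By~\eqref{Doubling},
\begin{equation}\label{FBound}
F(\lambda)\leq C\eps\lambda^2\ \text{ on }[1/Y,2]\,,\qquad F(\lambda)\leq C\eps Y^{-3/2}\sqrt\lambda\ \text{ on }[0,1/Y]\,.
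\end{equation}

\noindent(i) It follows that $\int_0^YU\leq C\eps$. Therefore
$$\E(\tfrac12-V)_+\leq4\int_{1/2}^{3/4}U+\PP(V^0<\tfrac34)\leq C\eps\,,$$
which gives (i). By convexity it also gives $U(x)\leq C\eps x$ for $x\leq1/2$. For $x\geq Y$ we have
$$U(x)\leq\E(V-Y)_+\leq Y\E\psi(V/Y)=Y\big(g(1/Y)+\E\psi(V^0/Y)\big)\leq C/Y\,.$$

\noindent(ii) Fix $\lambda>0$ and put $z:=\max(2,1/\lambda)$. We claim that
\begin{equation}\label{Key}
\int_0^{2z}F(\lambda x)x^{-2}U(x)\,dx\leq C\eps F(\lambda)\,.
\end{equation}
On $x\leq4$, use $F(\lambda x)\leq C\sqrt xF(\lambda)$ and $\int_0^4x^{-3/2}U\leq C\eps$. On the rest of the range we have $z=1/\lambda$ and $\lambda x\leq2$, and we distinguish three parts.
\begin{itemize}
\item Where $\lambda x\geq1/Y$, \eqref{FBound} bounds the contribution by $C\eps\lambda^2\int_0^{2/\lambda}U\leq C\eps g(\lambda/2)\leq C\eps F(\lambda)$.
\item Where $\lambda x<1/Y$ and $x\leq Y$, use $F(\lambda x)\leq2x^2F(\lambda)$ and $\int_0^YU\leq C\eps$.
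\item Where $\lambda x<1/Y$ and $x>Y$, \eqref{FBound} and $U\leq C/Y$ bound the contribution by $C\eps Y^{-3}\sqrt\lambda\leq CY^{-1/2}\cE(\lambda)$.
\end{itemize}
This proves~\eqref{Key}.

Fix a smooth $\chi:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. By~\eqref{Pot} and $1/z\leq\lambda$,
\begin{equation}\label{Tail}
\E[1-\chi(V/z)]\leq\PP(V^0>z)+Cz^{-2}\int_0^{2z}U\leq C\eps z^{-3}+Cg\Big(\frac1{2z}\Big)\leq CF(\lambda)\,.
\end{equation}
Next let $\Phi$ be $G$ or $\cE$. We show that
\begin{equation}\label{Bulk}
\big|\E[\Phi(\lambda V)\chi(V/z)]-P_t\Phi(\lambda)\big|\leq C\eps F(\lambda)\,.
\end{equation}
The second derivative of $x\mapsto\Phi(\lambda x)\chi(x/z)$ is bounded by $CF(\lambda x)x^{-2}1_{x\leq2z}$. So by~\eqref{Pot} and~\eqref{Key} we may replace $V$ by $V^0$. Removing $\chi$ then costs at most $\Phi(\lambda)\E[(V^0)^3;V^0>2]\leq C\eps\Phi(\lambda)$. Finally, for all $x\geq0$,
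$$\Big|\Phi(\lambda x)-\Phi(\lambda)-\lambda\Phi'(\lambda)(x-1)-\tfrac12\lambda^2\Phi''(\lambda)(x-1)^2\Big|\leq C\Phi(\lambda)|x-1|^3\,.$$
Apply this to $x=V^0$ and to $x=\Lambda_t$, noting that $\Var\Lambda_t=2t+O(t^2)$ and $\E|\Lambda_t-1|^3=O(t^{3/2})$. This proves~\eqref{Bulk}.

By~\eqref{Tail}, inserting $\chi(V/z)$ changes $\E f(\lambda V)$ by at most $C\sigma\eps F(\lambda)$. Now (ii) follows from~\eqref{Bulk}, $G\leq P_tG$ and $P_t\cE\leq e^{6t}\cE$.
\end{proof}

\subsection{Propagation through the hierarchy}

For the moment, let $(G_k)\subset\cB$ be any solution of~\eqref{Rec} on a range of depths. A \emph{gauge} for it is a sequence $(\eps_k)$ with
\begin{equation}\label{Gauge}
\eps_k\geq k^{-3/2}\,,\qquad\eps_k\leq b^{1/4}\eps_{k-1}\,,\qquad Y_k^2G_k(1/Y_k)\leq\eps_k\,.
\end{equation}
Put $\cE_k(\lambda):=\eps_k(\lambda^3+b^{-2k}\sqrt\lambda)$, and note that $b^{-2k}=Y_k^{-5/2}$. From~\eqref{Doubling} and~\eqref{Gauge},
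\begin{equation}\label{GE}
G_k(\lambda)\leq\eps_k\max(\lambda^2,\lambda/Y_k)\,,\qquad\lambda G_k(\lambda)\leq\cE_k(\lambda)\,,\qquad b^2\cE_k(\lambda/b)\leq b^{-1/4}\cE_{k-1}(\lambda)\,.
\end{equation}
Fix the constants $B:=2/(1-b^{-1/8})$, $\lambda_*:=b4^b\log(2b^3)$ and $L:=3B\lambda_*^3$.

\begin{definition}
A weight $V$ is \emph{controlled} at depth $k$ if there is a weight $V^0\preceq V$ with
$$\cL_V-\cL_{V^0}\leq2B(G_k+\cE_k)\,,\qquad|\Var V^0-2t_k|+\E|V^0-1|^3\leq C_1\eps_k\,.$$
For $c,\delta\geq0$, a pair $(V,V')$ is \emph{$(c,\delta)$-close} at depth $k$ if $d:=\cL_V-\cL_{V'}$ satisfies
$$|d-cG_k|\leq\delta G_k+B(c+\delta)\cE_k\,,\qquad|d|\leq L(c+\delta)\eps_k\,.$$
\end{definition}

We will use $c=1$ to linearize the recursion and $c=0$ to prove universality.

\begin{proposition}\label{PropStep}
There are $\eps_*,C>0$, depending only on $b$, with the following property. If $\eps_k\leq\eps_*$ and the weights $V,V'$ are controlled and $(c,\delta)$-close at depth $k$, then $(\cT V,\cT V')$ is $(c,\delta')$-close at depth $k-1$, where $\delta'=\delta+C(c+\delta)\eps_k$.
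\end{proposition}

\begin{proof}
Let $Q$ and $Q'$ be the Laplace transforms, at $\lambda/b$, of products of $b$ independent copies of $V$ and of $V'$. Then $\tilde d(\lambda):=\cL_{\cT V}(\lambda)-\cL_{\cT V'}(\lambda)=Q^b-Q'^{\,b}$. Exchanging the factors one at a time, as in Lindeberg's method, gives the identity
\begin{equation}\label{Exact}
\tilde d(\lambda)=\theta\,b\sum_{i=0}^{b-1}\E\,d(\lambda\Pi_i/b)\,,\qquad\theta:=\frac1b\sum_{i=0}^{b-1}Q^iQ'^{\,b-1-i}\,.
\end{equation}
Here $\Pi_i$ is a product of $i$ copies of $V$ and $b-1-i$ copies of $V'$, all independent. Jensen's inequality gives $e^{-\lambda}\leq\theta\leq\max(Q,Q')\leq1$.

Apply Lemma~\ref{LemFactor}(ii) once for each factor of $\Pi_i$, with $(Y,\eps,t)=(Y_k,\eps_k,t_k)$. We start from $f=d$ and $\sigma=B(c+\delta)$, and take successively $G=G_k,\,P_{t_k}G_k,\dots$. By~\eqref{Semi}, the hypotheses persist with $C_0$ depending only on $b$; note that $k^{-3/2}\leq\eps_*$ forces $k$ to be large. With~\eqref{Rec} and~\eqref{GE} we obtain
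$$|\tilde d-cG_{k-1}|\leq\delta'G_{k-1}+B(c+\delta)(1+C\eps_k^{2/3})b^{-1/4}\cE_{k-1}+c(1-\theta)G_{k-1}\,.$$
The last term is at most $c\lambda G_{k-1}\leq c\,\cE_{k-1}$. If $\eps_*$ is small, then $1+C\eps_k^{2/3}\leq b^{1/8}$. Since $Bb^{-1/8}+1\leq B$, the first inequality of closeness follows.

For $\lambda\leq\lambda_*$, this inequality and~\eqref{GE} give $|\tilde d|\leq L(c+\delta')\eps_{k-1}$. For $\lambda>\lambda_*$, Lemma~\ref{LemFactor}(i) gives $\theta\leq\exp\{-\lambda4^{-b}/b\}+C\eps_k\leq b^{-3}$. Then~\eqref{Exact} gives $|\tilde d|\leq b^{-1}L(c+\delta)\eps_k\leq L(c+\delta)\eps_{k-1}$.
\end{proof}

We return to the functions $G_k$ and $g_k$ generated by $X_n$.

\begin{corollary}\label{CorLin}
There is a $\gamma_*=\gamma_*(b)>0$ with the following property. Let $0\leq\gamma\leq\gamma_*$ and $\eps_k:=\eps_k^0+\gamma K/(k+K)^2$. Suppose that $k_0\geq k_*$ and that $Y_k^2G_k(1/Y_k)\leq\eps_k$ for $k_0\leq k\leq n$. Then for these $k$,
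$$|g_k-G_k|\leq C(\gamma+k^{-1/2})G_k+2B\cE_k\,,\qquad g_k\leq2L\eps_k\,.$$
\end{corollary}

\begin{proof}
The sequence $(\eps_k)$ is a gauge. With $\xi=X_n-1$ and $\xi^0=X_n^0-1$,
$$g_n(\lambda)=e^{-\lambda}\Big(G_n(\lambda)+\E[\psi(\lambda\xi);\xi\leq1]-\E\psi(\lambda\xi^0)\Big)\,.$$
For $|x|\leq1$ we have $e^{-\lambda}|\psi(\lambda x)-\lambda^2x^2/2|\leq\lambda^3x^2/6$ and $e^{-\lambda}\psi(\lambda x)\leq x^2$. Since $v_n\leq3\eps_n$, \eqref{GE} yields
$$|g_n-G_n|\leq\lambda G_n+v_n\lambda^3/3\leq2\cE_n\,,\qquad0\leq g_n\leq4\eps_n\,.$$
So $(V_n,V_n^0)$ is $(1,0)$-close at depth $n$.

If $(V_k,V_k^0)$ is $(1,\delta_k)$-close with $\delta_k\leq1$, then both weights are controlled, by Lemma~\ref{LemCore}. Proposition~\ref{PropStep} then gives closeness at depth $k-1$ with $1+\delta_{k-1}=(1+\delta_k)(1+C\eps_k)$. Since $\sum_{j=k}^n\eps_j\leq C(\gamma+k^{-1/2})$, the induction continues down to $k_0$ when $\gamma_*$ is small and $k_*$ is large.
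\end{proof}

\section{The critical window}\label{SecWindow}

In this section $K=1$. For a finite signed measure $\pi$ on $[1,2]$, put
$$H_k^\pi(\lambda):=b^{-2k}\int(k+1)^{-\alpha(\alpha-1)}(b^k\lambda)^\alpha\,\pi(d\alpha)\,,\qquad\cE_k'(\lambda):=k^{-3/2}\big(\lambda^3+b^{-2k}\sqrt\lambda\big)\,.$$
The functions $H_k^\pi$ solve~\eqref{Rec}. For a positive measure $\nu$, the argument for~\eqref{Apriori} gives $Y_k^2H_k^\nu(1/Y_k)\leq2\nu([1,2])k^{-2}$ for large $k$. Hence, if $k_0$ is large enough,
\begin{equation}\label{Small}
Y_k^2H_k^\nu(1/Y_k)<k^{-3/2}\qquad\text{for all }k\geq k_0\,.
\end{equation}

\subsection{Convergence in the case that $\Psi_n$ converges}

\begin{lemma}\label{LemWindow}
Suppose that $r_n\to r$ and $\Psi_n\to\Psi^\nu$. Put $\pi:=\nu+\frac12\kappa_b^2r\delta_2$ and
$$\Delta_k(\lambda):=\cL_{V_k}(\lambda)-e^{-\lambda}\big(1+\tfrac12R(-k)\lambda^2\big)\,.$$
Let $k_0\geq k_*=k_*(b,r)$ satisfy~\eqref{Small}. Then for each fixed $k\geq k_0$ and all large $n$,
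\begin{gather}
|g_k-H_k^\nu|\leq Ck^{-1/2}H_k^\nu+C\cE_k'\,,\label{W1}\\
|\Delta_k-H_k^\pi|\leq Ck^{-1/2}H_k^{\nu+\delta_2}+C\cE_k'\,,\qquad|\Delta_k|\leq Ck^{-3/2}\,.\label{W2}
\end{gather}
\end{lemma}

\begin{proof}
By Lemma~\ref{LemWidder}, $G_k\to H_k^\nu$ pointwise for each fixed $k$. These functions are monotone and bounded by a multiple of $\lambda+\lambda^2$, so $|G_k-H_k^\nu|\leq\cE_k'$ for large $n$. For large $n$, Corollary~\ref{CorLin} applies with $\gamma=0$. Indeed, its hypothesis follows from~\eqref{Apriori} for $k$ beyond a fixed depth, and from~\eqref{Small} for the finitely many remaining $k$. This gives~\eqref{W1} and $g_k\leq Ck^{-3/2}$.

The second-order Taylor remainder of $x\mapsto e^{-\lambda x}$ at $x=1$ is at most $C\min(1,\lambda^3)|x-1|^3$ on $[0,\infty)$. By Lemma~\ref{LemCore}, for large $n$,
$$\cL_{V_k^0}(\lambda)=e^{-\lambda}\big(1+\tfrac12R(r_n-k)\lambda^2\big)+O\big(k^{-3/2}\min(1,\lambda^3)\big)\,.$$
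By~\eqref{RAsym}, $R(r_n-k)-R(-k)$ is within $k^{-5/2}$ of $\kappa_b^2r/(k+1)^2$ for $k\geq k_*$ and large $n$. Adding $g_k$ gives~\eqref{W2}.
\end{proof}

\begin{proposition}\label{PropWindow}
In the setting of Lemma~\ref{LemWindow}, $W_n$ converges in law to a strictly positive limit. The limit law depends only on $\pi$, and it determines $\pi$. Its variance is infinite if $\nu((1,2))>0$.
\end{proposition}

\begin{proof}
\emph{Convergence and universality.} Take a second sequence, indexed by $n'$, with data $(r',\nu')$ and the same $\pi$. It may be the same sequence. We use Proposition~\ref{PropStep} with $G_k=H_k^{\nu+\nu'+\delta_2}$ and the larger gauge $\eps_k=k^{-5/4}$, so that $\cE_k'=k^{-1/4}\cE_k$.

Fix a large $k_0$ and let $k_1>k_0$. For large $n$ and $n'$, \eqref{W1} and Lemma~\ref{LemCore} show that $V_k$ and $V_k'$ are controlled at every depth $k\in[k_0,k_1]$. By~\eqref{W2}, the pair is $(0,Ck_1^{-1/4})$-close at depth $k_1$. Since $\sum\eps_k<\infty$, iteration gives
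$$\limsup_{n,n'\to\infty}\ \sup_\lambda\big|\cL_{V_{k_0}}(\lambda)-\cL_{V'_{k_0}}(\lambda)\big|\leq Ck_1^{-1/4}\,.$$
Let $k_1\to\infty$. Weights form a tight family, so $V_{k_0}$ and $V'_{k_0}$ converge in law to the same limit. As $\cT$ is weakly continuous and $k_0$ may be arbitrarily large, every $V_k$ has a limit $\bV_k$ that depends only on $\pi$. We have $\E\bV_k\leq1$, $\cT\bV_k\stackrel d=\bV_{k-1}$ and $W_n\Rightarrow\bV_0$. The bounds~\eqref{W2} pass to the limit, and from now on $\Delta_k$ refers to $\bV_k$.

\emph{Positivity.} Letting $\lambda\to\infty$ in~\eqref{W2} shows that $p_k:=\PP(\bV_k=0)\to0$. Also $p_{k-1}\leq(bp_k)^b$, which is at most $p_k$ when $p_k$ is small. Hence $p_0=0$.

\emph{Recovery of $\pi$.} The map $\cT$ is injective on laws on $[0,\infty)$ with finite mean. The sum is undone by taking the $b^{th}$ root of the Laplace transform, and the product by taking the $b^{th}$ roots of the moments of order $p\in(0,1)$. So the law of $\bV_0$ determines every $\Delta_k$. By~\eqref{W2},
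$$b^{2k}\big(P_{T_k}\Delta_k\big)(sb^{-k})\ \longrightarrow\ \int s^\alpha\pi(d\alpha)\qquad(k\to\infty)\,,$$
and this determines $\pi$.

\emph{Infinite variance.} Suppose that $\E\bV_0^2<\infty$. Then every $\bV_k$ is square integrable. For some $c\geq0$ and $r'\in\R$ we have $\E\bV_k=\exp\{-cb^{-k}\}$ and $\E\bV_k^2\leq1+R(r'-k)$. The inequality $e^{-x}\leq1-x+x^2/2$ gives $\Delta_k\leq C'(H_k^{\delta_1+\delta_2}+\lambda^3)$, with $C'$ independent of $k$. By~\eqref{W2}, for large $k$,
$$H_k^\nu\leq C''\big(H_k^{\delta_1+\delta_2}+\lambda^3+\cE_k'\big)\,.$$
For $\alpha_0\in(1,2)$, evaluate this at $\lambda=b^{-k}(k+1)^{2\alpha_0-1}$ to get
$$\int(k+1)^{-(\alpha-\alpha_0)^2}\nu(d\alpha)=O\big(k^{-(\alpha_0-1)^2}+k^{-(2-\alpha_0)^2}\big)\,.$$
Thus $\alpha_0$ is not in the support of $\nu$.
\end{proof}

We define $\bW_{r,\mu}$ as the limit corresponding to $\pi=\mu+\frac12\kappa_b^2r\delta_2$. It exists by Remark~\ref{RmkExist}. For symmetric $\omega=\pm1$ and $\rho_n=r$, the weights in Theorem~\ref{ThmClark}(ii) have $r_n\to r$ and $\Psi_n=0$. Hence $\bW_{r,0}=\bW_r$.

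\subsection{Collapse when $\Psi_n$ diverges}

The next lemma uses the fractional moment and change of measure method of~\cite{GLT,LM}.

\begin{lemma}\label{LemFrac}
For any weight $V$, any $k$, and $\lambda=b^{-k}$,
$$\E\sqrt{W_k(V)}\leq\exp\Big\{-\tfrac1{16}\,b^{2k}\big(\cL_V(\lambda)-e^{-\lambda}\big)\Big\}\,.$$
\end{lemma}

\begin{proof}
Let $J:=\lambda\E[(V-1)(e^{-\lambda}-e^{-\lambda V})]$. Convexity gives $J\geq\cL_V(\lambda)-e^{-\lambda}$. The bound $|e^{-\lambda V}-e^{-\lambda}|\leq\lambda|V-1|$ gives $J\geq\Var e^{-\lambda V}$. Thus $h(V):=1+\frac14(e^{-\lambda V}-\cL_V(\lambda))$ satisfies
$$\E h=1\,,\qquad\E[Vh]=1-\frac J{4\lambda}\,,\qquad\E[1/h]\leq1+\frac J8\,.$$
By Cauchy--Schwarz, with products over all edges of $D_k$,
\[\big(\E\sqrt{W_k(V)}\big)^2\leq\E\Big[W_k(V)\prod_ah(V_a)\Big]\,\E\prod_a\frac1{h(V_a)}\leq\Big(1-\frac J{4\lambda}\Big)^{b^k}\Big(1+\frac J8\Big)^{b^{2k}}\leq e^{-b^{2k}J/8}\,.\qedhere\]
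\end{proof}

\begin{proposition}\label{PropCollapse}
If $r_n\to r$ and $\Psi_n(1)\to\infty$, then $W_n\to0$ in probability.
\end{proposition}

\begin{proof}
Let $\varphi(\nu)$ be the limit of $\E\sqrt{W_n}$ for a sequence with data $(r,\nu)$. This function is nonincreasing in $\nu$. Indeed, for $\nu\leq\nu'$, mix in equal proportions the laws of two sequences with $r_n=r$ that realize $2\nu$ and $2(\nu'-\nu)$. The mixture realizes $\nu'$. Replacing its second component by the core lowers it in the convex order and realizes $\nu$.

By Lemma~\ref{LemWidder}, we may assume that $\Psi_n/\Psi_n(1)\to\Psi^\nu$ for a probability measure $\nu$. Thinning with $p=A/\Psi_n(1)$ gives $\limsup\E\sqrt{W_n}\leq\varphi(A\nu)$ for every $A>0$. It remains to show that $\varphi(A\nu)\to0$ as $A\to\infty$.

If $\nu=\delta_2$, this is Theorem~\ref{ThmClark}(iii). Otherwise, by monotonicity, we may replace $\nu$ by a nonzero restriction to $[1,\bar\alpha]$ with $\bar\alpha<2$. Then
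$$Y_k^2H_k^{A\nu}(1/Y_k)\leq Ab^{-(2-\bar\alpha)k/5}\,.$$
So for large $A$, condition~\eqref{Small} holds for $A\nu$ with $k_0=\lceil A^{1/4}\rceil$. By~\eqref{W1}, for large $n$,
$$b^{2k_0}g_{k_0}(b^{-k_0})\geq\tfrac12A\,\nu([1,2])\,(k_0+1)^{-2}-1\,,$$
and the right side diverges with $A$. Since $\cL_{V_{k_0}}(\lambda)-e^{-\lambda}\geq g_{k_0}(\lambda)$, Lemma~\ref{LemFrac} completes the proof.
\end{proof}

\begin{proof}[Proof of parts (i) and (iii) of Theorem~\ref{ThmMain}]
Lemma~\ref{LemWidder} and Propositions~\ref{PropWindow} and~\ref{PropCollapse} give the sufficiency in (i) and the stated properties of the limit laws. Conversely, each subsequence has a further subsequence along which $\Psi_n(1)\to\infty$ or $\Psi_n$ converges. Different outcomes give different limit laws, so convergence of $W_n$ forces a single outcome.

For (iii), fix $r$ and contract the core of $X_n$ towards $1$ until its variance is $R(r-n)$. The convex order and part (i) give $\limsup\E\sqrt{W_n}\leq\E\sqrt{\bW_r}$. Now let $r\to\infty$.
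\end{proof}

\section{The limit theorem in the nested regimes}\label{SecNested}

In this section $(X_n)$ is nested and $Z_n:=\sqrt K(W_n-1)$. As in~\cite{AC}, we approximate the last few generations by a sum of independent variables.

\begin{proposition}\label{PropNested}
Suppose that $\Psi_n\to\Psi^\nu$ and $\nu(\{2\})<\gamma_*/2$. Then $(Z_n)$ is tight, and each of its limit points $S$ satisfies
$$\big|\log\E e^{-sS}-\tfrac12\kappa_b^2s^2-\Psi^\nu(s)\big|\leq C\nu(\{2\})\,\Psi^\nu(s)\,.$$
In particular, $Z_n\Rightarrow S_\nu$ if $\nu(\{2\})=0$.
\end{proposition}

\begin{proof}
Let $k:=\lceil\sqrt K\rceil$ and $V:=V_k$. Write $W_n=W_k(V)$, with i.i.d.\ weights $V_a$ on the edges of $D_k$, and put $\widehat Z_n:=\sqrt Kb^{-k}\sum_a(V_a-1)$. It suffices to prove:
\begin{enumerate}[I)]
\item the conclusion holds for $\widehat Z_n$;
\item $\E|Z_n-\widehat Z_n|\to0$.
\end{enumerate}

For (I), let $2\nu(\{2\})<\gamma\leq\gamma_*$, and choose $s_0$ with $2\Psi^\nu(s_0)/s_0^2<\gamma$. By~\eqref{Apriori} with $s=s_0$, Corollary~\ref{CorLin} applies for large $n$ down to depth $k$. Fix $s$ and let $\lambda:=s\sqrt Kb^{-k}$, which tends to zero. Then $b^{2k}\cE_k(\lambda)\to0$, and $b^{2k}G_k(\lambda)\to\Psi^\nu(s)$ by~\eqref{Semi}, because $T_k\to0$. Lemma~\ref{LemCore} and~\eqref{RAsym} give $b^{2k}\E\psi(\lambda(V_k^0-1))\to\kappa_b^2s^2/2$. Since
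$$\E\psi(\lambda(V-1))=\E\psi(\lambda(V_k^0-1))+e^\lambda g_k(\lambda)\,,$$
we obtain
\begin{equation}\label{Exponent}
\limsup_{n\to\infty}\big|b^{2k}\E\psi(\lambda(V-1))-\tfrac12\kappa_b^2s^2-\Psi^\nu(s)\big|\leq C\gamma\Psi^\nu(s)\,.
\end{equation}
Now $\E e^{-s\widehat Z_n}=(1+\E\psi(\lambda(V-1)))^{b^{2k}}$ is bounded for each $s$, and $\E\widehat Z_n=0$. So $(\widehat Z_n)$ is tight, and its Laplace transforms converge along weakly convergent subsequences. Letting $\gamma\downarrow2\nu(\{2\})$ proves (I).

For (II), let $z:=b^k/\sqrt K$ and define the weight $V':=V1_{V\leq1+z}+\E[V;V>1+z]$. By~\eqref{Exponent}, $\E\psi((V-1)/z)=O(b^{-2k})$. Therefore
$$w:=\Var V'=O(1/K)\,,\qquad\E|V-V'|=O\big(b^{-k}K^{-1/2}\big)\,.$$
The sum $b^{-k}\sum_a(V'_a-1)$ has variance $w$ and is an orthogonal projection of $W_k(V')-1$. Their difference thus has variance $M^k(w)-w=O(k/K^2)=o(1/K)$.

Exchanging the weights one edge at a time gives
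$$W_k(V)-W_k(V')=b^{-k}\sum_a(V_a-V'_a)\,\Xi_a\,.$$
Here $\Xi_a$ is the average, over paths through $a$, of the product of the weights on the other edges of the path, each weight being primed or unprimed. It is independent of $V_a$. Let $\Xi'_a$ be the same average with all weights primed. Then $\E|\Xi_a-\Xi'_a|\leq b^k\E|V-V'|\to0$. Moreover $\Xi'_a$ is a product of $(b-1)k$ independent weights of variance at most $M^k(w)$, so $\Var\Xi'_a=O(k/K)\to0$. Hence replacing each $\Xi_a$ by $1$ costs $o(K^{-1/2})$ in $L^1$. This proves (II).
\end{proof}

For the converse we must pass the convex order to the limit. This requires uniform integrability of the negative parts, which the next lemma supplies.

\begin{lemma}\label{LemUI}
If $(Z_n)$ is tight, then the negative parts $(Z_n)_-$ are bounded in $L^6$.
\end{lemma}

\begin{proof}
Let $N_k:=(1-V_k)_+$. Then $N_{k-1}$ is bounded by $b^{-1}$ times a sum of $b^2$ independent copies of $N_k$. Expand the sixth power of this sum. By log-convexity of moments, each mixed term has expectation at most $\E N_k\,\E N_k^5$. Young's inequality then gives
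$$\E N_{k-1}^6\leq b^{-4}\E N_k^6+C\,\E N_k\,\E N_k^5\leq b^{-7/2}\E N_k^6+C(\E N_k)^6\,.$$
Conditioning $W_n=W_k(V_k)$ on the $b^k$ weights adjacent to one root produces their average. The Marcinkiewicz--Zygmund inequality in $L^1$ therefore gives $\E|V_k-1|\leq Cb^{k/2}\E|W_n-1|$, that is, $\E N_k\leq Cb^{k/2}\E N_0$. Iterating the previous display, we find
$$\|N_0\|_6\leq C\big(\E N_0+b^{-n/2}\big)\,.$$
For $x>0$ we have $\E N_0\leq xK^{-1/2}+\|N_0\|_6\,\PP(Z_n<-x)^{5/6}$. By tightness, we can fix $x$ so large that the last term is absorbed. This gives $\|N_0\|_6=O(K^{-1/2})$.
\end{proof}

\begin{lemma}\label{LemConverse}
Suppose that $Z_n\Rightarrow S$ and $\Psi_n/\max(1,\Psi_n(1))\to\Psi^\nu$.
\begin{enumerate}[(i)]
\item If $\nu(\{2\})>0$, then $\liminf_{s\to\infty}s^{-2}\log\E e^{-sS}>\kappa_b^2/2$.
\item If $\nu(\{2\})=0$, then $\Psi_n(1)$ is bounded.
\end{enumerate}
\end{lemma}

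\begin{proof}
Let $S'$ be a limit point of the variables $Z_n$ formed from any thinnings of the $X_n$. The convex order, Fatou's lemma and Lemma~\ref{LemUI} give
$$\E(x-S')_+\leq\E(x-S)_+<\infty\qquad\text{for all }x\in\R\,.$$
Integration against $s^2e^{-sx}dx$ gives $\E e^{-sS'}\leq\E e^{-sS}$.

For (i), thin so that the jump exponent tends to $p\Psi^\nu$, with $p>0$ small. Proposition~\ref{PropNested} gives $\log\E e^{-sS'}\geq\frac12\kappa_b^2s^2+\frac12p\,\nu(\{2\})s^2$.

For (ii), suppose that $\Psi_n(1)\to\infty$ along a subsequence. Then $\nu\neq0$, and by thinning we can obtain $S'=S_{j\nu}$ for any integer $j\geq1$. These variables have nonpositive means and uniformly bounded $\E(S_{j\nu})_-$, so they form a tight family. This is impossible, because $S_{j\nu}$ is the sum of a fixed Gaussian and an independent $j$-step random walk whose increments are not almost surely zero.
\end{proof}

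\begin{proof}[Proof of part (ii) of Theorem~\ref{ThmMain}]
Sufficiency is Proposition~\ref{PropNested}, and every $\mu$ occurs by Remark~\ref{RmkExist}.

Now suppose that $Z_n\Rightarrow S$ with $\liminf s^{-2}\log\E e^{-sS}\leq\kappa_b^2/2$. This holds in particular for $S=S_\mu$ with $\mu$ on $[1,2)$. Apply Lemmas~\ref{LemWidder} and~\ref{LemConverse} along subsequences. They show that $\Psi_n(1)$ is bounded and that every limit point of $\Psi_n$ is some $\Psi^\nu$ with $\nu(\{2\})=0$. Proposition~\ref{PropNested} gives $S\stackrel d=S_\nu$. This determines $\nu$, so $\Psi_n\to\Psi^\nu$.
\end{proof}

\section{Disorder without exponential moments}\label{SecOmega}

We now prove Theorem~\ref{ThmOmega}, so $X_n$ is given by~\eqref{Cap}. The assumption on $\rho_n$ implies $\rho_n=O(\log n)$ and
\begin{equation}\label{Ratio}
\frac{\beta_{n+j}}{\beta_n}=1-\frac j{2n}+O\Big(\frac{|j|}{n^{3/2}}+\frac{j^2}{n^2}\Big)\,,\qquad|j|\leq n/2\,.
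\end{equation}
For $i=0,1,2$, let $m_i:=\E[e^{i\beta_n\omega};\beta_n\omega\leq1/2]$. By dominated convergence,
$$m_i=\sum_{l=0}^4\frac{(i\beta_n)^l}{l!}\,\E\omega^l+o(\beta_n^4)\,.$$
Consequently,
\begin{align}\label{Nominal}
\frac{m_2}{m_1^2}-1&=\beta_n^2+\tau\beta_n^3+\Big(\frac12+\frac{7\tau'}{12}\Big)\beta_n^4+o(n^{-2})\nonumber\\
&=\kappa_b^2\Big(\frac1n+\frac{\eta_b\log n+\rho_n}{n^2}\Big)+o(n^{-2})=R\big(\rho_n+o(1)-n\big)\,.
\end{align}

\begin{proof}[Proof of part (iii) of Theorem~\ref{ThmOmega}]
We have $\E\overline X_n\geq m_1\to1$, so for large $n$, $X_n\leq2$ on $\{\beta_n\omega\leq1/2\}$. Minimizing over the normalizing constant gives $v_n\geq m_0-m_1^2/m_2$. By~\eqref{Nominal} and~\eqref{RAsym}, this implies $r_n\geq\rho_n-O(1)$. Now apply Theorem~\ref{ThmMain}(iii).
\end{proof}

From here on we are in case (i) or (ii) of the theorem, and constants may depend on $\omega$ and $(\rho_n)$.

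\begin{lemma}\label{LemTail}
If $\Psi_n(1)$ is bounded, or if $\liminf\E\sqrt{W_n}>0$, then $c_\omega\geq c_*$.
\end{lemma}

\begin{proof}
In either case $b^{2n}G_n(b^{-n})$ is bounded, by~\eqref{Semi} or by Lemma~\ref{LemFrac} with $k=n$. By~\eqref{Doubling}, for $1\leq x\leq b^n$,
$$\E[X_n-1;X_n-1>x]\leq CxG_n(1/x)\leq C/x\,.$$
Thus $(X_n)$ is uniformly integrable. Since $\overline X_n\to1$ in probability, it follows that $\E\overline X_n\to1$. Taking $x=b^n$ then gives $\PP(e^{\beta_n\omega}>2b^n)\leq Cb^{-2n}$. The corresponding thresholds for $\omega$ are asymptotic to $n^{3/2}\log b/\kappa_b$, and $c_*(\log b/\kappa_b)^{2/3}=2\log b$. This proves the claim.
\end{proof}

The index $4/3$ comes from the following scaling relation. When $n$ increases by one, the number of edges is multiplied by $b^2$, while the effect of a given large value of $\omega$ is multiplied by $b^{-3/2}$.

\begin{lemma}\label{LemScale}
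If $c_\omega\geq c_*$, then $r_n=\rho_n+o(1)$, and for each fixed $j\in\mathbb Z$,
\begin{equation}\label{Scale}
\Psi_{n+j}(1)=(1+o(1))\,b^{2j}\,\Psi_n(b^{-3j/2})+o(1)\,.
\end{equation}
If $c_\omega>c_*$, then $\Psi_n(1)\to0$.
\end{lemma}

\begin{proof}
Uniformly over $u$ with $b^{un}\geq e^{1/2}$,
$$\PP(\overline X_n>b^{un})\leq b^{-(2-o(1))u^{2/3}n}\,.$$
Note that $u^{2/3}>u$ on $(0,1)$ and $2u^{2/3}>1+u$ on $(1,2]$. For each small $\epsilon>0$, summation over unit intervals of $\log\overline X_n$ gives a $c>0$ with
\begin{equation}\label{Outside}
\E\big[\overline X_n^{\,2};\,e^{1/2}<\overline X_n\leq b^{(1-\epsilon)n}\big]+b^n\,\E\big[\overline X_n;\,\overline X_n>b^{(1+\epsilon)n}\big]=O\big(e^{-cn^{1/3}}\big)\,.
\end{equation}
The event $\Omega_{n,\epsilon}:=\{b^{(1-\epsilon)n}<\overline X_n\leq b^{(1+\epsilon)n}\}$ makes an exponentially small contribution to $\E\overline X_n$. Hence $\E\overline X_n=m_1+o(n^{-2})$ and $v_n=m_2/m_1^2-1+o(n^{-2})$. By~\eqref{Nominal}, $r_n=\rho_n+o(1)$.

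We have $\psi(x)\leq\min(x,x^2)$ for $x\geq0$, and $\E\Lambda_{T_n}^2\leq(n+1)^2$. So by~\eqref{Outside}, restricting the expectation in~\eqref{Psi} to $\Omega_{n,\epsilon}$ changes $\Psi_n(s)$ by $o(1)$. The same restriction changes $\Psi_{n+j}(1)$ by $o(1)$, since $\Omega_{n,\epsilon}\supset\Omega_{n+j,\epsilon/2}$ for large $n$. On $\Omega_{n,\epsilon}$, \eqref{Ratio} gives
$$X_{n+j}-1=b^{-j/2}(X_n-1)\big(1+O(|j|\epsilon)+o(1)\big)\,.$$
Also $K_{n+j}/K_n\to1$. Use~\eqref{Doubling} and~\eqref{Semi}, and let $\epsilon\to0$, to obtain~\eqref{Scale}.

Finally, the contribution of $\Omega_{n,\epsilon}$ to $\Psi_n(1)$ is at most $C\sqrt{K_n}\,b^{(2+\epsilon)n}\,\PP(\Omega_{n,\epsilon})$. This tends to zero if $c_\omega>c_*$ and $\epsilon$ is small.
\end{proof}

\begin{proof}[Proof of parts (i), (ii) and (iv) of Theorem~\ref{ThmOmega}]
By Lemma~\ref{LemTail}, both sides of the equivalences in (i) and (ii) fail when $c_\omega<c_*$. So assume that $c_\omega\geq c_*$. By Lemma~\ref{LemScale}, the sequence $(X_n)$ is nested in case (i) and critical in case (ii).

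Suppose first that $\Psi_n(1)$ is bounded, and let $\Psi^\nu$ be a limit point of $\Psi_n$. By~\eqref{Scale},
$$\sup_{j\in\mathbb Z}\int b^{j(2-3\alpha/2)}\,\nu(d\alpha)<\infty\,.$$
Hence $\nu$ is a multiple of $\delta_{4/3}$. Thus $\Psi_n$ converges if and only if $\Psi_n(1)$ does, and Theorem~\ref{ThmMain}, applied along subsequences, gives (i) and (ii).

Suppose next that $\Psi_n(1)$ is unbounded. In case (ii), $W_n\to0$ along a subsequence. In case (i), consider those $n$ at which $\Psi_n(1)$ exceeds all of its earlier values. Along a subsequence of them, $\Psi_n/\Psi_n(1)\to\Psi^\nu$. By~\eqref{Scale}, $\int b^{j(2-3\alpha/2)}\nu(d\alpha)\leq1$ for all $j<0$, so $\nu(\{2\})=0$. Lemma~\ref{LemConverse}(ii) shows that $Z_n$ cannot converge. This completes (i) and (ii).

By Lemmas~\ref{LemTail} and~\ref{LemScale}, only the last assertion of (iv) remains. Take $\tau=\tau'=0$ in~\eqref{Beta}, and put
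$$x_n:=\frac{n\log b}{\beta_n}\,,\qquad p_n:=\frac{\zeta}{\frac43\Gamma(-\frac43)}\;b^{-2n}K_n^{-2/3}\Big(1+\frac n{K_n}\Big)^{-4/9}\,.$$
Prescribe $\PP(\omega>x_n)=p_n$ for $n\geq n_0$, and interpolate the logarithm of the tail linearly. If $n_0$ is large, the remaining mass can be placed on $\{0,\pm1,\pm2\}$ so that the first four moments of $\omega$ are $0,1,0,3$. Then $c_\omega=c_*$.

By~\eqref{Ratio}, $\beta_n(x_{n+j}-x_n)=\frac32j\log b+O(|j|n^{-1/2}+j^2/n)$. Also $\log(p_{n+j}/p_n)=-2j\log b+O(|j|/n)$. Hence, for small $\epsilon$ and $|\log y|\leq2\epsilon n\log b$,
$$\PP(X_n-1>b^ny)=p_n\,y^{-4/3}\exp\Big\{O\Big(\frac{1+|\log y|}{\sqrt n}+\frac{\log^2y}n\Big)\Big\}\,.$$
By this estimate and~\eqref{Outside}, the range $|\log y|>n^{1/4}$ contributes $O(e^{-cn^{1/4}})$ to $\Psi_n(1)$. The same is true for the exact power tail $p_ny^{-4/3}$, and on the remaining range the two tails are uniformly equivalent. Integration by parts and~\eqref{Stable} give
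\[\Psi_n(1)=b^{2n}p_n\,\tfrac43\Gamma(-\tfrac43)\,K_n^{2/3}\,\E\Lambda_{T_n}^{4/3}+o(1)=\zeta+o(1)\,.\qedhere\]
\end{proof}

\end{document}
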